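# The hydrodynamic Chaplygin sleigh with circulation: exact displacement, concentric limit circles, and escape to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedorov and García-Naranjo computed the distance between the centres of the two limit circles of the hydrodynamic Chaplygin sleigh when the fluid has no circulation. With circulation, this distance has been given only through unevaluated integrals. We compute it for arbitrary circulation and at every energy at which two limit circles exist. We also compute the drift at the resonant subcritical energies. From these formulas we derive elementary bounds for the distance, and we show that circulation can make the limit circles concentric. For a sleigh with nonzero added-mass coupling, we determine exactly which motions are unbounded.

## 1. The problem and previous results

A planar rigid body with a blade moves in a potential fluid. Let $z\in\mathbb C$ be the position of the blade, $\phi$ its direction, $v$ its signed speed and $\omega$ the angular velocity. The total inertia tensor of body and fluid is the positive definite matrix
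$$
\begin{pmatrix}J&-L_2&L_1\\-L_2&M&Z\\L_1&Z&N\end{pmatrix}.
$$
Put $D=MJ-L_2^2>0$. The equations of motion are [2, 3]
$$
\dot\omega=\frac{\Pi}{D}(L_2\omega-Mv),\qquad
\dot v=\frac{\Pi}{D}(J\omega-L_2v),\qquad
\dot\phi=\omega,\qquad \dot z=ve^{i\phi}, \tag{1}
$$
where $\Pi=L_1\omega+Zv+\gamma$. The constant $\gamma$, written $\rho\alpha$ in [2, 3], is proportional to the circulation around the body. The case $\gamma=0$ is the system of [1]. The energy $H=\frac12(J\omega^2-2L_2\omega v+Mv^2)$ is conserved.

As in [3], we assume $(L_1,Z)\neq(0,0)$. We consider only *non-steady* motions, for which $(\omega,v)$ is not constant. For these, $H>0$ and $\Pi$ never vanishes. Set
$$
E=JZ^2+2ZL_1L_2+ML_1^2>0,\qquad R=\frac{D}{\sqrt{ME}},
$$
$$
\alpha=-\frac{DZ}{E},\qquad c=\frac{\sqrt D\,|ML_1+ZL_2|}{E},\qquad h_0=\frac{\gamma^2D}{2E}.
$$
If $Z\ne0$, set also
$$
h_1=\frac{\gamma^2M}{2Z^2}=h_0\Big(1+\frac{c^2}{\alpha^2}\Big).
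$$

**Without circulation.** If $\gamma=0$ and $Z\neq0$, the path $z(t)$ approaches a circle as $t\to-\infty$ and another as $t\to+\infty$. The main theorem of Fedorov and García-Naranjo [1] says that the distance $d$ between their centres satisfies
$$
d^2=2\pi R^2\,\frac{\cosh\pi\alpha-\cos\pi c}{\alpha\sinh\pi\alpha}. \tag{2}
$$
In particular, $d$ is positive and independent of the energy. An analogous scattering angle for the Suslov problem was computed in [4].

**With circulation.** García-Naranjo and Vankerschaver [2] derived (1). The most complete study I know of is by Fedorov, García-Naranjo and Vankerschaver [3]. For a generic sleigh they found three regimes.

- For $H>h_0$ the sleigh passes from one circle to another. The distance between the centres is expressed by integrals that generalize the Beta function. The energy $h_1$ is exceptional, because one limiting angular velocity vanishes there.
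- For $H=h_0$ the motion is bounded and joins two circles of equal radius.
- For $H<h_0$ the pair $(\omega,v)$ is periodic. The period and the rotation angle per period are given explicitly.

To my knowledge, the integrals for the distance have not been evaluated. Nor has it been decided whether the distance can vanish, or whether the sleigh must drift when the rotation angle per period is a multiple of $2\pi$. This paper answers these questions.

## 2. New results

For $H>h_0$, the line $\Pi=0$ cuts the energy ellipse into two arcs, each an orbit of the reduced system. For a motion on one of them, define $\delta\in(0,\pi)$ and $\nu\in\mathbb R$ by
$$
\cos\delta=-\operatorname{sgn}(\gamma\Pi)\sqrt{h_0/H},\qquad \nu=c\cot\delta .
$$
We call the arc *short* if $\delta<\pi/2$ and *long* if $\delta>\pi/2$. The value $\delta=\pi/2$ corresponds to $\gamma=0$. If $Z\neq0$, then
$$
\alpha^2-\nu^2=\alpha^2\,\frac{H-h_1}{H-h_0}. \tag{3}
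$$

Let $\mathbf F(a,b;e;x)={}_2F_1(a,b;e;x)/\Gamma(e)$ be the regularized Gauss function, and let $U(a,b,x)$ be Tricomi's confluent hypergeometric function. Both are entire in their parameters.

**Branch convention.** At $x=1-e^{2i\delta}$, Gauss functions are defined by analytic continuation from $x=0$ along the path $1-e^{2i\theta}$, $0\le\theta\le\delta$. For $\delta<\pi/2$ this is the principal branch. For $\delta>\pi/2$ the path has crossed the usual cut. The continued function $\mathbf F$ is still entire in its parameters, by analytic dependence of solutions of linear differential equations on parameters.

**Theorem 1 (exact displacement).**

**(a)** *Let $H>h_0$ and $\nu^2\neq\alpha^2$. The path has two limit circles, and the distance between their centres is*
$$
d=\frac{R\,e^{(\alpha-\nu)\delta}}{\sin\delta}\,
\Big|\Gamma\big(i(\nu-\alpha)\big)\,\Gamma\big(i(\nu+\alpha)\big)\,
\mathbf F\big(-c-1-i\alpha,\ i(\nu-\alpha);\,-2i\alpha;\,1-e^{2i\delta}\big)\Big|. \tag{4}
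$$

**(b)** *Let $H=h_0$ and $c>0$. The path has two limit circles, and the distance between their centres is*
$$
d_*=\frac{2\pi R\,e^{-c}}{c}\,
\left|\frac{U(-c-1-i\alpha,\,-2i\alpha,\,2c)}{\Gamma(c+1-i\alpha)}\right|. \tag{5}
$$

**(c)** *Let $H<h_0$. Define $n\geq0$ and $r\in(0,1)$ by*
$$
n=c\Big(\frac1{\sqrt{1-H/h_0}}-1\Big),\qquad
r^2=\frac{1-\sqrt{1-H/h_0}}{1+\sqrt{1-H/h_0}}.
$$
*If $n\notin\mathbb Z$, the motion is bounded. If $n\in\mathbb Z$, each period of $(\omega,v)$ translates the sleigh by the same vector, of length*
$$
\Delta(H)=4\pi R\,r^{n+2}\left|\binom{c+n-1-i\alpha}{n+1}\,
{}_2F_1\big(2-c+i\alpha,\ c+n+1+i\alpha;\,n+2;\,r^2\big)\right|. \tag{6}
$$

Formula (2) is the case $\delta=\pi/2$ of part (a).

To state the bounds, suppose that $Z\neq0$, $H>h_0$ and $H\ne h_1$. Define $d_0>0$ and $\eta$ by
$$
d_0^2=\frac{4\pi R^2\,\alpha\sinh 2\pi\alpha}{\sin^2\delta\,(\nu^2-\alpha^2)(\cosh2\pi\nu-\cosh2\pi\alpha)},
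\qquad
\eta=\frac{(c^2+c+\alpha^2)\cos\delta}{|\alpha|\sqrt{(c+1)^2+\alpha^2-\cos^2\delta}} .
$$

**Theorem 2 (elementary bounds).** *Let $Z\neq0$.*

**(a)** *If $h_0<H<h_1$, the two circles are traversed in the same sense, and $d>d_0$. If also $\delta\le\pi/2$, then $d<\eta d_0$.*

**(b)** *If $H>h_1$, they are traversed in opposite senses, and $d<d_0$. If also $\delta\le\pi/2$, then $d>\eta d_0$.*

**(c)** *If $h_1>h_0$, then $d/d_0\to1$ on both arcs as $H\to h_1$.*

For example, if $h_1>h_0$ and $H\downarrow h_0$ on the short arc, part (a) places $d$ between two positive constant multiples of $\exp\big(-\pi c\sqrt{h_0/(H-h_0)}\big)$.

**Theorem 3 (concentric circles).**

**(a)** *If $Z\ne0$ and the limit circles are concentric, then $H>h_1$ and the motion lies on a long arc. In particular, $d_*>0$ whenever $Z\neq0$ and $c>0$.*

**(b)** *For every real $\alpha\neq0$, there are sleighs with this value of $\alpha$, and with arbitrarily large $c$, that have a non-steady motion with concentric limit circles.*

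**Theorem 4 (all unbounded motions).** *Let $Z\neq0$ and $\gamma\neq0$.*

**(a)** *If $c>0$, a non-steady motion is unbounded if and only if $H=h_1$ or*
$$
H=H_n:=h_0\Big(1-\frac{c^2}{(c+n)^2}\Big)\quad\text{for some integer } n\ge1.
$$

**(b)** *If $c=0$, a non-steady motion is unbounded if and only if $H\le h_0$.*

**(c)** *If $c>0$, then $\Delta(H_n)\to d_*$ as $n\to\infty$. On the long arc, $d\to d_*$ as $H\downarrow h_0$.*

The main content of Theorem 4 is that the drift vanishes at no resonance. Section 8 shows that the hypothesis $Z\neq0$ cannot be dropped.

## 3. Normal form and an integral for the distance

### Symmetries

Two transformations preserve the form of (1) and the path traced by $z$.

1. Reversing both body axes changes the signs of $v,L_1,L_2,\gamma$ and adds $\pi$ to $\phi$. It changes the sign of $ML_1+ZL_2$.
2. Reversing time changes the signs of $\omega,v,\gamma$. It changes the sign of $\Pi$ and fixes the inertia tensor.

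Both preserve $\alpha,c,R,H,h_0$ and $\gamma\Pi$. We may therefore assume that $ML_1+ZL_2\ge0$ and $\Pi>0$.

### Normal form

Put $u=(Mv-L_2\omega)/\sqrt D$. Then (1) gives
$$
\frac d{dt}(\omega+iu)=\frac{i\Pi}{\sqrt D}(\omega+iu),\qquad
\frac{\Pi}{\sqrt D}=a\omega+bu+g,
$$
where
$$
a=\frac{ML_1+ZL_2}{M\sqrt D},\qquad b=\frac ZM,\qquad g=\frac{\gamma}{\sqrt D}.
$$
One checks that $a^2+b^2=E/(MD)$ and $(a-ib)^{-1}=c-i\alpha$. So we can write
$$
\omega+iu=(c-i\alpha)Ae^{i\psi},\qquad \dot\psi=A\cos\psi+g>0, \tag{7}
$$
with a constant $A>0$. The energy is $H=\frac{D}{2M}(\omega^2+u^2)=\frac{D^2A^2}{2E}$, so $g^2/A^2=h_0/H$. We choose the origin of time and the branch of $\psi$ so that $\psi(0)=0$.

By (7),
$$
\omega=A(c\cos\psi+\alpha\sin\psi)=c(\dot\psi-g)-\alpha\,\ddot\psi/\dot\psi .
$$
After a rotation of the spatial axes, this integrates to
$$
\phi=c(\psi-gt)-\alpha\log\dot\psi . \tag{8}
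$$

Now consider the two points of the body
$$
W_\pm=z+\frac{iL_2\mp\sqrt D}{M}\,e^{i\phi}.
$$
Their velocities are $\dot W_\pm=\frac{\sqrt D}{M}(u\mp i\omega)e^{i\phi}$. By (7), they move at constant speed:
$$
\dot W_\pm=\kappa_\pm\,e^{i(\phi\pm\psi)},\qquad
\kappa_\pm=\mp i\frac{\sqrt D}{M}(c\mp i\alpha)A,\qquad |\kappa_\pm|=RA. \tag{9}
$$
Following these points, rather than the blade, reduces each displacement to a single hypergeometric integral.

### The limit circles

Let $H\geq h_0$, and put $\delta=\pi$ if $H=h_0$. Then $g=-A\cos\delta$, and $\psi$ increases from $-\delta$ to $\delta$. The limits of $\omega$ as $t\to\pm\infty$ are
$$
\omega_\pm=A(c\cos\delta\pm\alpha\sin\delta). \tag{10}
$$
These equal $A(\nu\pm\alpha)\sin\delta$ if $H>h_0$, and $-Ac$ if $H=h_0$. From now on, write $s=c+1$.

**Lemma 5.** *Suppose $H\ge h_0$ and $\omega_+\omega_-\neq0$. Then the path is bounded and has limit circles, with centres $C_\pm$. The improper integral*
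$$
\mathcal J(m)=\int_{-\infty}^{\infty}e^{is\psi-icgt}\,\dot\psi^{\,m}\,dt
$$
*converges and is holomorphic for $\operatorname{Re}m>0$. Moreover,*
$$
|C_+-C_-|=RA\lim_{\varepsilon\downarrow0}|\mathcal J(\varepsilon-i\alpha)| .
$$

*Proof.* As in [3], consider the instantaneous centre of rotation, defined wherever $\omega\ne0$:
$$
C=z+i\frac v\omega e^{i\phi},\qquad \dot C=ie^{i\phi}\frac{d}{dt}\Big(\frac v\omega\Big). \tag{11}
$$
The ratio $v/\omega$ is a smooth function of $\psi$ near $\pm\delta$, and $\psi$ is monotone. Hence $C$ has limits $C_\pm$, and $z$ approaches circles with these centres. It also follows that $W:=W_+$ is bounded, and that for some constants $K_\pm$,
$$
W=C_\pm+K_\pm e^{i\phi}+o(1)\qquad(t\to\pm\infty). \tag{12}
$$

The function $\dot\psi$ is even and decreases to $0$ on $[0,\infty)$. By (8), (9) and integration by parts,
$$
\kappa_+\mathcal J(\varepsilon-i\alpha)=\int\dot W\,\dot\psi^{\,\varepsilon}dt=-\int W\,d(\dot\psi^{\,\varepsilon})
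\qquad(\operatorname{Re}\varepsilon>0).
$$
The last integral converges absolutely and locally uniformly in $\varepsilon$. This proves convergence and holomorphy.

Let $\rho=\dot\psi/\dot\psi(0)$ and $\varepsilon>0$. On $[0,\infty)$, the measure $-d(\rho^\varepsilon)$ is a probability measure. Its mass on any bounded interval tends to $0$ with $\varepsilon$. For large fixed $t_0$, we have
$$
\int_{t_0}^\infty e^{i\phi}\,d(\rho^\varepsilon)
=i\varepsilon\int_{t_0}^\infty\frac{A\sin\psi}{\omega}\,\rho^\varepsilon\,d(e^{i\phi})=O(\varepsilon).
$$
The estimate follows by parts, since $\rho^\varepsilon\sin\psi/\omega$ is bounded and of bounded variation on $[t_0,\infty)$, uniformly in $\varepsilon$.

Together with (12), this gives $-\int_0^\infty W\,d(\rho^\varepsilon)\to C_+$. In the same way, $\int_{-\infty}^0W\,d(\rho^\varepsilon)\to C_-$. Since $\dot\psi(0)^\varepsilon\to1$, we obtain $\kappa_+\mathcal J(\varepsilon-i\alpha)\to C_+-C_-$. ∎

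## 4. Proof of Theorem 1

We use two standard integrals [5, §§13.4, 15.6]:
$$
\int_0^1\xi^{p-1}(1-\xi)^{q-1}(1-x\xi)^{-a}d\xi=\Gamma(p)\Gamma(q)\,\mathbf F(a,p;p+q;x) \tag{13}
$$
for $\operatorname{Re}p,\operatorname{Re}q>0$ and $|x|<1$, and
$$
\int_0^\infty e^{-x\xi}\xi^{a-1}(1+\xi)^{b-a-1}d\xi=\Gamma(a)\,U(a,b,x) \tag{14}
$$
for $\operatorname{Re}a>0$ and $x>0$. All powers below are principal powers.

### Part (a)

By (10), Lemma 5 applies. Put $\lambda=A\sin\delta$ and $y=e^{\lambda t}$. Direct substitution shows that the solution of (7) is
$$
\psi=-\delta+2\arg(1+ye^{i\delta}),\qquad
\dot\psi=\frac{2\lambda y\sin\delta}{|1+ye^{i\delta}|^2}.
$$
Also $e^{-icgt}=y^{i\nu}$. Set
$$
p=m+i\nu,\qquad q=m-i\nu .
$$
For $\operatorname{Re}m>0$ we get
$$
\mathcal J(m)=\frac{(2\lambda\sin\delta)^m e^{-is\delta}}{\lambda}
\int_0^\infty y^{p-1}(1+ye^{i\delta})^{s-m}(1+ye^{-i\delta})^{-s-m}\,dy .
$$

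Regard the last integral as a function of $\delta$, with $m,\nu,s$ held fixed. It is real-analytic on $(0,\pi)$. The integrand is $O(|y|^{\operatorname{Re}m-1})$ at $0$ and $O(|y|^{-\operatorname{Re}m-1})$ at infinity.

For $\delta<\pi/6$, we may therefore rotate the contour to the ray $\arg y=\delta$. The substitution $y=e^{i\delta}\xi/(1-\xi)$ turns the integral into
$$
e^{ip\delta}\int_0^1\xi^{p-1}(1-\xi)^{q-1}\big(1-(1-e^{2i\delta})\xi\big)^{s-m}d\xi .
$$
Apply (13), and then continue analytically in $\delta$. For all $\delta\in(0,\pi)$ this gives
$$
\mathcal J(m)=\frac{(2\lambda\sin\delta)^m}{\lambda}\,e^{i(p-s)\delta}\,\Gamma(p)\Gamma(q)\,
\mathbf F(m-s,p;2m;1-e^{2i\delta}).
$$
As $m\to-i\alpha$, we have $p\to i(\nu-\alpha)\ne0$ and $q\to-i(\nu+\alpha)\neq0$. Lemma 5 now gives (4).

### Part (b)

Here $g=A$. With $\tau=At$, we have $\psi=2\arctan\tau$ and $\dot\psi=2A/(1+\tau^2)$. Thus
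$$
\mathcal J(m)=\frac{(2A)^m}{A}\int_{-\infty}^\infty(1+i\tau)^{s-m}(1-i\tau)^{-s-m}e^{-ic\tau}d\tau .
$$
First let $\operatorname{Re}m>s+1$. We use
$$
(1\pm i\tau)^{-a}=\frac1{\Gamma(a)}\int_0^\infty x^{a-1}e^{-x\mp ix\tau}dx\qquad(\operatorname{Re}a>0).
$$
By Fourier inversion for a convolution, the integral in $\mathcal J(m)$ equals
$$
\frac{2\pi e^{-c}}{\Gamma(m-s)\Gamma(m+s)}\int_0^\infty x^{m-s-1}(x+c)^{m+s-1}e^{-2x}dx .
$$
Substituting $x=c\xi$ and using (14), we find
$$
\mathcal J(m)=\frac{(2A)^m}{A}\cdot\frac{2\pi e^{-c}c^{2m-1}}{\Gamma(m+s)}\,U(m-s,2m,2c).
$$
The right side is entire in $m$, so the identity holds for all $\operatorname{Re}m>0$. Lemma 5 gives (5).

### Part (c)

Now $g>A$. Put $\lambda=\sqrt{g^2-A^2}$, so that $r=(g-\lambda)/A$ and $cg=(c+n)\lambda$. With $\zeta=e^{i\psi}$, equation (7) gives
$$
\dot\psi=\frac{A}{2r}(1+r\zeta)(1+r/\zeta),\qquad
i\lambda t=i\psi+\log(1+r/\zeta)-\log(1+r\zeta). \tag{15}
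$$
The second identity follows from the first by differentiation, using $\lambda=A(1-r^2)/(2r)$.

The period is $T=2\pi/\lambda$. By (8), $\phi(t+T)=\phi(t)-2\pi n$. Consequently
$$
z(t+T)=e^{-2\pi in}z(t)+z_0
$$
for a constant $z_0$. If $n\notin\mathbb Z$, this map is a rotation about a point, and the motion is bounded.

If $n\in\mathbb Z$, every point of the body is translated by $z_0$. In particular $z_0=\int_0^T\dot W_-\,dt$. By (8), (9) and (15),
$$
|z_0|=2rR\left|\int_0^{2\pi}\zeta^{-n-1}(1+r\zeta)^{P_1}(1+r/\zeta)^{P_2}\,d\psi\right|,
$$
where $P_1=c+n-1-i\alpha$ and $P_2=-c-n-1-i\alpha$. For $j\geq0$, the coefficient of $\zeta^j$ in $(1+r\zeta)^{P_1}(1+r/\zeta)^{P_2}$ is
$$
\sum_{k\ge0}\binom{P_1}{j+k}\binom{P_2}{k}r^{j+2k}
=\binom{P_1}{j}r^j\,{}_2F_1(j-P_1,-P_2;j+1;r^2).
$$
Taking $j=n+1$ gives (6). ∎

**Recovering (2).** If $\gamma=0$, Cauchy's beta integral gives
$$
\mathcal J(m)=A^{m-1}\int_{-\pi/2}^{\pi/2}e^{is\psi}\cos^{m-1}\psi\,d\psi
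=\frac{\pi\,(A/2)^{m-1}\,\Gamma(m)}{\Gamma(1+\frac{m+c}2)\,\Gamma(\frac{m-c}2)} .
$$
By the reflection formula, $d=2R\,|\Gamma(i\alpha)\sin\frac\pi2(c-i\alpha)|$. Since $|\Gamma(ix)|^2=\pi/(x\sinh\pi x)$, this is (2).

## 5. Proof of Theorem 2

The statements about the sense of rotation follow from (3) and (10).

For the inequalities, we rewrite Gauss's equation as a first-order system with a conserved Hermitian form. This correspondence is familiar from two-level quantum models of Rosen–Zener type [6].

Fix $\alpha\neq0$, $\nu$ and $s$. Put $m=-i\alpha$ and $p=m+i\nu$. For $0\le\theta<\pi$ define
$$
w(\theta)={}_2F_1(m-s,p;2m;1-e^{2i\theta}),\qquad f(\theta)=e^{i(p-s)\theta}w(\theta).
$$
Note that $\nu$ stays fixed as $\theta$ varies. The identity $|\Gamma(ix)|^2=\pi/(x\sinh\pi x)$ shows that
$$
d_0=\frac R{\sin\delta}\left|\frac{\Gamma(i(\nu-\alpha))\,\Gamma(i(\nu+\alpha))}{\Gamma(2i\alpha)}\right|.
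$$
Thus (4) reads
$$
d=d_0\,|f(\delta)|. \tag{16}
$$

In the variable $\theta$, Gauss's equation is
$$
w''+2\big(i(p-s)+m\cot\theta\big)w'+2(m-s)p\,(i\cot\theta-1)\,w=0 .
$$
Therefore
$$
f''-2i\alpha\cot\theta\,f'+(s^2+\alpha^2-\nu^2+2s\nu\cot\theta)f=0 .
$$
The function $f$ is analytic at $0$, with $f(0)=1$ and $f'(0)=-is\nu/\alpha$. Define
$$
k=\frac{s\nu}\alpha,\qquad G=f'+ikf,\qquad \Lambda(\theta)=k+\alpha\cot\theta,
$$
$$
Q=s^2+\alpha^2-\nu^2-k^2=\frac{(\alpha^2-\nu^2)(\alpha^2+s^2)}{\alpha^2}.
$$
By (3), $Q$ has the sign of $H-h_1$. We have $G(0)=0$ and
$$
f'=G-ikf,\qquad G'=i(2\alpha\cot\theta+k)G-Qf. \tag{17}
$$
Writing $X=\operatorname{Re}(\bar fG)$, we obtain
$$
(|f|^2)'=2X,\qquad (|G|^2)'=-2QX,\qquad \big(\operatorname{Im}(\bar fG)\big)'=2\Lambda X .
$$
Since $G=O(\theta)$ near $0$, integration gives two identities:
$$
|G|^2=Q\,(1-|f|^2), \tag{18}
$$
$$
\alpha Q\operatorname{Im}(\bar fG)+\alpha\Lambda|G|^2=-\alpha^2\int_0^\theta\frac{|G(\vartheta)|^2}{\sin^2\vartheta}\,d\vartheta . \tag{19}
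$$

**Comparison with $d_0$.** Suppose $Q\ne0$. By (17) and $f(0)=1$, the function $G$ does not vanish identically on any interval $(0,\theta)$. The right side of (19) is therefore strictly negative. Hence $G(\theta)\neq0$ for every $\theta\in(0,\pi)$.

By (18), $|f|>1$ if $Q<0$, and $|f|<1$ if $Q>0$. With (16), this proves both comparisons with $d_0$.

**Comparison with $\eta d_0$.** Take $\theta=\delta\le\pi/2$. Using $\nu=c\cot\delta$ and $s=c+1$, we find
$$
\alpha\Lambda=(sc+\alpha^2)\cot\delta\ge0,\qquad
\Lambda^2+Q=\frac{s^2+\alpha^2-\cos^2\delta}{\sin^2\delta}>0 .
$$
In particular, $\eta^2=\Lambda^2/(\Lambda^2+Q)$.

Since the left side of (19) is negative, we have $|\Lambda||G|<|Q||f|$. Squaring and using (18) gives
$$
Q\Lambda^2<Q(\Lambda^2+Q)|f|^2 .
$$
So $|f(\delta)|>\eta$ if $Q>0$, and $|f(\delta)|<\eta$ if $Q<0$. This completes (a) and (b).

**Part (c).** At $H=h_1>h_0$ we have $\delta\in(0,\pi)$ and $Q=0$. Then (18) gives $G\equiv0$, and (17) gives $|f|\equiv1$. Since $f(\delta)$ is continuous in $(\nu,\delta)$, the claim follows from (16). ∎

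## 6. Proof of Theorem 3

We use a form of the classical Green transform argument for excluding zeros [7].

**Lemma 6.** *Let $Y\not\equiv0$ solve $Y''+VY=0$ on an open real interval, where $V$ is continuous and $\operatorname{Im}V$ never vanishes. If $\bar YY'\to0$ at one endpoint, then $Y$ has no zero in the interval.*

*Proof.* We have $(\operatorname{Im}\bar YY')'=-(\operatorname{Im}V)|Y|^2$, and the zeros of $Y$ are isolated. Thus $\operatorname{Im}\bar YY'$ is strictly monotone. It tends to $0$ at an endpoint, so it vanishes nowhere inside the interval. ∎

### Part (a)

For $H>h_0$, Theorem 2 gives $d>0$ unless $H>h_1$ and $\delta>\pi/2$.

For $H=h_0$ and $c>0$, put $m=-i\alpha$ and $Y(x)=e^{-x/2}x^mU(m-s,2m,x)$. Kummer's equation for $U$ becomes
$$
Y''+\Big(-\frac14+\frac sx+\frac{\alpha^2-i\alpha}{x^2}\Big)Y=0 .
$$
As $x\to\infty$, we have $Y\sim x^se^{-x/2}$, and $Y'$ also decays exponentially. Lemma 6 applies on $(0,\infty)$, so $Y(2c)\ne0$. By (5), $d_*>0$.

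The remaining cases with $H\ge h_0$ have $H=h_1$. Section 7 shows that these motions are unbounded, so they do not have two limit circles.

### Part (b)

Every triple $(c,\alpha,\delta)$ with $c>0$ and $0<\delta<\pi$ occurs. Indeed, take
$$
J=M=1,\quad L_2=0,\quad L_1=\frac{c}{c^2+\alpha^2},\quad Z=\frac{-\alpha}{c^2+\alpha^2},\quad \gamma=-\cos\delta,\quad A=1,
$$
with $N$ large enough for positive definiteness. So it suffices to find zeros of (4).

Fix $\alpha\neq0$. On the interval $|\nu|<|\alpha|$, the function
$$
\beta(\nu)=-\pi\alpha+\log\left|\frac{\Gamma(i(\nu+\alpha))}{\Gamma(i(\nu-\alpha))}\right|
$$
tends to $+\infty$ at one end and to $-\infty$ at the other. Choose $\nu_1<\nu_2$ in this interval with $\beta(\nu_1)\beta(\nu_2)<0$.

We treat $\nu\in[\nu_1,\nu_2]$ and large $s$ as independent variables, and put
$$
c=s-1,\qquad \delta=\frac\pi2-\arctan\frac\nu c=\frac\pi2+O(1/s).
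$$
Then $\nu=c\cot\delta$, as required.

**Step 1: splitting the integral.** Let $S_1=2\sin\frac{\delta+\psi}2$ and $S_2=2\sin\frac{\delta-\psi}2$. By (7), $\dot\psi=\frac A2S_1S_2$. The derivative of $\log(S_1/S_2)$ with respect to $t$ is $A\sin\delta$, so $e^{-icgt}=(S_1/S_2)^{i\nu}$. With $p=m+i\nu$ and $q=m-i\nu$ as before,
$$
\mathcal J(m)=(A/2)^{m-1}I,\qquad I=\int_{-\delta}^{\delta}e^{is\psi}S_1^{\,p-1}S_2^{\,q-1}d\psi .
$$

Let $m=\varepsilon-i\alpha$ with $0<\varepsilon<1$. In the half-strip $|\operatorname{Re}\psi|<\delta$, $\operatorname{Im}\psi>0$, both $S_j$ have positive real part. The integrand is holomorphic there and is $O(e^{-s\operatorname{Im}\psi})$ at infinity. Moving the contour onto the two vertical sides gives $I=I_1+I_2$, where
$$
I_1=e^{-is\delta+i\pi p/2}\int_0^\infty e^{-s\xi}\xi^{p-1}k_1(\xi)\,d\xi,\qquad
I_2=e^{is\delta-i\pi q/2}\int_0^\infty e^{-s\xi}\xi^{q-1}k_2(\xi)\,d\xi,
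$$
and
$$
k_1(\xi)=\Big(\frac{2\sinh(\xi/2)}{\xi}\Big)^{p-1}\big(2\sin(\delta-i\xi/2)\big)^{q-1},
$$
$$
k_2(\xi)=\Big(\frac{2\sinh(\xi/2)}{\xi}\Big)^{q-1}\big(2\sin(\delta+i\xi/2)\big)^{p-1}.
$$

**Step 2: uniform asymptotics.** The functions $k_j$ are bounded on $[0,\infty)$ and have bounded derivatives on $[0,1]$. These bounds are uniform for $\varepsilon\in[0,1]$, $\nu\in[\nu_1,\nu_2]$ and $\delta\in[\pi/4,3\pi/4]$. Hence $|k_j(\xi)-k_j(0)|\le K\xi$ for all $\xi\geq0$, with a uniform constant $K$. Write
$$
\int_0^\infty e^{-s\xi}\xi^{p-1}k_1\,d\xi
=k_1(0)\Gamma(p)s^{-p}+\int_0^\infty e^{-s\xi}\xi^{p-1}\big(k_1(\xi)-k_1(0)\big)d\xi ,
$$
and do the same for $k_2$. In this form we can let $\varepsilon\downarrow0$. At $\varepsilon=0$, the remainder is continuous in $(s,\nu)$ and has modulus at most $K/s$. The main term is bounded away from zero.

From now on, $I_1$ and $I_2$ denote these limits. For large $s$ they are nonzero and continuous in $(s,\nu)$, and
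$$
\frac{I_2}{I_1}=e^{2is\delta-\pi\alpha}\,(2s\sin\delta)^{2i\nu}\,
\frac{\Gamma(-i(\nu+\alpha))}{\Gamma(i(\nu-\alpha))}\,\big(1+O(1/s)\big).
$$
So $I_2/I_1=e^{\Phi}$ for a continuous function $\Phi(s,\nu)$ which satisfies, uniformly in $\nu$,
$$
\operatorname{Re}\Phi=\beta(\nu)+O(1/s),\qquad \operatorname{Im}\Phi=\pi s+O(\log s).
$$

**Step 3: an exact zero.** Let $j$ be a large integer, and consider the rectangle $j\le s\le3j$, $\nu_1\le\nu\le\nu_2$. The function $\operatorname{Re}\Phi$ has opposite signs on the sides $\nu=\nu_1$ and $\nu=\nu_2$. The function $\operatorname{Im}\Phi-(2j+1)\pi$ has opposite signs on the sides $s=j$ and $s=3j$.

By the Poincaré–Miranda theorem, two continuous functions with these sign properties have a common zero in the rectangle. At that point $I_2/I_1=-1$. Hence $I=0$, and $d=0$ by Lemma 5. ∎

## 7. Proof of Theorem 4

We have $\alpha\neq0$. We prove (a) and (b) together by going through the three energy ranges.

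**Energies $H>h_0$.** If $H\neq h_1$, the motion is bounded by (3), (10) and Lemma 5.

If $H=h_1>h_0$, then $c>0$ and one of $\omega_\pm$ is zero. In that time direction $\omega\to0$ exponentially, so $\phi$ converges. The speed $v$ has a nonzero limit because $H>0$. Thus $\dot z$ has a nonzero limit, and the motion is unbounded.

**The energy $H=h_0$.** If $c>0$, the motion is bounded by Lemma 5.

If $c=0$, insert $\psi=2\arctan(At)$ into (8) and (9). This gives $\dot W_+=Kt^{2i\alpha}+O(1/t)$ as $t\to\infty$, with $K\neq0$. Hence
$$
W_+=\frac{K\,t^{1+2i\alpha}}{1+2i\alpha}+O(\log t),
$$
and the motion is unbounded.

**Energies $H<h_0$.** If $c>0$, the number $n$ of Theorem 1(c) is an integer exactly at the energies $H_1,H_2,\dots$ If $c=0$, then $n=0$ at every such energy. It remains to prove that (6) never vanishes.

The binomial coefficient in (6) is nonzero, because its upper entry is not real. For the hypergeometric factor, put $a_1=2-c+i\alpha$ and $a_2=c+n+1+i\alpha$, and define
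$$
Y(x)=x^{1+n/2}(1-x)^{1+i\alpha}\,{}_2F_1(a_1,a_2;n+2;x),\qquad0<x<1 .
$$
Gauss's equation becomes $Y''+VY=0$, with
$$
V=-\frac{n(n+2)}{4x^2}+\frac{\alpha^2-i\alpha}{(1-x)^2}+\frac{(n+2)(1+i\alpha)-a_1a_2}{x(1-x)} .
$$
Since $\operatorname{Im}(a_1a_2)=(n+3)\alpha$, we get
$$
\operatorname{Im}V=-\frac{\alpha}{x(1-x)^2}\neq0 .
$$
Also $\bar YY'=O(x^{n+1})$ as $x\to0$. By Lemma 6, $Y(r^2)\neq0$. Therefore $\Delta(H)>0$, and the motion is unbounded. This proves (a) and (b).

**Part (c).** In our normalization, $g>0$ is fixed for all the motions concerned, and $A\to g$. The ratio $v/\omega$ is a function of $\psi$ alone, independent of $A$. It is smooth near $\psi=\pm\pi$ because $c>0$.

Fix a small $\epsilon>0$. By (11), the point $C$ travels a distance $O(\epsilon)$ while $\pi-\epsilon\le|\psi|\le\pi$, uniformly in $A$. At a resonance, the translation per period equals $C|_{\psi=\pi}-C|_{\psi=-\pi}$. Hence, for $A$ close to $g$, each of $\Delta(H_n)$, $d_*$ and the long-arc distance $d$ has the form
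$$
\Big|\,C|_{\psi=\pi-\epsilon}-C|_{\psi=-\pi+\epsilon}\Big|+O(\epsilon).
$$
The first term is continuous in $A$ near $g$, because $\dot\psi$ is bounded away from zero on $|\psi|\le\pi-\epsilon$. Letting $A\to g$ and then $\epsilon\to0$ proves both limits. ∎

## 8. The case $Z=0$

Theorem 1 covers $Z=0$, but Theorems 3(a) and 4 can fail there. Take $Z=0$, $L_1=\sqrt D$ and $\gamma\neq0$, so that $\alpha=0$ and $c=1$. By (8) and (9),
$$
\dot W_-=\kappa_-e^{-igt}.
$$
The point $W_-$ therefore moves on a fixed circle. Every non-steady motion is bounded, including the resonant ones. The limit circles are concentric whenever they exist.

Such bounded resonances are exceptional. For $\alpha=0$ and fixed $n\geq1$, we have $r^2=n/(n+2c)$ at the energy $H_n$. The expression inside the modulus in (6) is then real-analytic in $c>0$, and it equals $1$ at $c=2$. Its zeros are therefore isolated. Motions with $H\geq h_0$ are bounded by Lemma 5.

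Consequently, if $Z=0$ and $\gamma\ne0$, then for all but countably many $c$ the unbounded non-steady motions are exactly those with $H\in\{H_1,H_2,\dots\}$.

## References

1. Yu. N. Fedorov and L. C. García-Naranjo, *The hydrodynamic Chaplygin sleigh*, J. Phys. A 43 (2010), 434013; arXiv:1002.3810.
2. L. C. García-Naranjo and J. Vankerschaver, *Nonholonomic LL systems on central extensions and the hydrodynamic Chaplygin sleigh with circulation*, J. Geom. Phys. 73 (2013); arXiv:1109.3210.
3. Yu. N. Fedorov, L. C. García-Naranjo and J. Vankerschaver, *The motion of the 2D hydrodynamic Chaplygin sleigh in the presence of circulation*, Discrete Contin. Dyn. Syst. 33 (2013); arXiv:1201.5054.
4. Yu. N. Fedorov, A. J. Maciejewski and M. Przybylska, *The Poisson equations in the nonholonomic Suslov problem: integrability, meromorphic and hypergeometric solutions*, Nonlinearity 22 (2009); arXiv:0902.0079.
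5. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
6. N. Rosen and C. Zener, *Double Stern–Gerlach experiment and related collision phenomena*, Phys. Rev. 40 (1932), 502–507.
7. E. Hille, *Ordinary Differential Equations in the Complex Domain*, Wiley, 1976.
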